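\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Ex}{\operatorname{E}}
\newcommand{\Dx}{\operatorname{D}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Analytic Approximation of Hardy Fields]{Analytic Approximation of Hardy Fields\\ and a Conjecture of Boshernitzan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of a theorem of Aschenbrenner, van den Dries, and van der Hoeven that was conjectured by Boshernitzan: a germ belongs to every maximal Hardy field iff it belongs to every maximal analytic Hardy field. We deduce it by showing that any bounded Hardy field can be moved onto an analytic one by an isomorphism arbitrarily close to the identity. The main tools are Whitney's approximation theorem and the contraction principle. Neither the theory of $H$-fields nor model theory is used.
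\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\noindent
A \emph{Hardy field} is a field of germs at $+\infty$ of differentiable real-valued functions that is closed under differentiation. The notion is due to Bourbaki~\cite{Bou}, and the prototype is Hardy's field of logarithmico-exponential functions~\cite{Ha}. Each nonzero element of a Hardy field is eventually positive or eventually negative, so two germs can each lie in a Hardy field without lying in a common one. Boshernitzan~\cite{B81,B82} studied the germs that can be adjoined to \emph{every} Hardy field. They make up the intersection $\Ex$ of all maximal Hardy fields.

Admitting only Hardy fields of smooth germs, or only those of analytic germs, leads in the same way to Hardy fields $\Ex^\infty$ and $\Ex^\omega$. These are real restrictions: there are Hardy fields that are not smooth~\cite{Gokhman}, and smooth ones that are not analytic~\cite{RSW}. Boshernitzan nevertheless conjectured that $\Ex=\Ex^\infty=\Ex^\omega$ \cite[\S10, Conjecture~1]{B81}, and he proved $\Ex\subseteq\Ex^\infty\subseteq\Ex^\omega$ \cite[(20.1)]{B82}. The conjecture was settled by Aschenbrenner, van den Dries, and van der Hoeven \cite[Theorem~A, Corollaries~6.7 and~6.8]{RDC}, in a relative form which we now state.

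Let $H$ be a Hardy field and $r\in\{\infty,\omega\}$, with $\Cc^\omega$ standing for ``analytic''. Call $H$ \emph{bounded} if a single continuous germ eventually dominates each element of $H$. Call $H$ \emph{d-maximal} if none of its proper Hardy field extensions is differentially algebraic over it, and \emph{$\Cc^r$-maximal} if it is maximal among the Hardy fields of $\Cc^r$-germs. Write $\Ex(H)$ and $\Dx(H)$ for the intersections of the maximal, respectively d-maximal, Hardy fields containing $H$. For $H\subseteq\Cc^r$, write $\Ex^r(H)$ for the intersection of the $\Cc^r$-maximal ones.

\begin{theoremA}
If $H\subseteq\Cc^r$ is a bounded Hardy field, then $\Ex^r(H)=\Ex(H)=\Dx(H)$. In particular, $\Ex=\Ex^\infty=\Ex^\omega=\Dx(\Q)$.
\end{theoremA}

\noindent
The proof in \cite{RDC}, the only one we know of, rests on two deep results. One says that d-maximal Hardy fields are closed $H$-fields \cite[Theorem~11.19]{TMHF}, and depends in turn on~\cite{Omega,Norm}. The other says that a closed $H$-field has no proper differentially algebraic $H$-field extension with the same constants \cite[16.0.3]{ADH}. We use neither. Instead we derive Theorem~A from an approximation theorem:

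\begin{theoremB}
Let $H\subseteq F$ be Hardy fields with $F$ bounded and $H\subseteq\Cc^r$, and let $\varepsilon$ be a positive continuous germ. Then there is a differential field isomorphism $\sigma$ from $F$ onto a Hardy field contained in $\Cc^r$ such that $\sigma$ is the identity on $H$ and
$$|\sigma(a)-a|\ \le\ \varepsilon\qquad\text{for all $a\in F$.}$$
\end{theoremB}

\noindent
The link between the two theorems is this. If a germ $f$ cannot be adjoined to a Hardy field, then some differential polynomial in $f$ over that field changes sign arbitrarily far out. These sign changes survive a small enough perturbation of the coefficients, and Theorem~B lets us perturb the coefficients into an analytic Hardy field.

To prove Theorem~B we define $\sigma$ on one generator at a time. A differentially transcendental generator is approximated by Whitney's theorem. A differentially algebraic one is replaced by a nearby solution of its perturbed differential equation, found by integrating from $+\infty$. This step is easy because the unperturbed equation already has a solution in $F$, and because the size of the perturbation is chosen \emph{after} $F$. We make it decay so fast that the stability properties of the equation play no role.

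\subsection*{Relation to earlier work}
Perturbing a differentially transcendental germ by a very small amount is an idea from Boshernitzan's proof that the germs in $\Ex^\omega$ are differentially algebraic \cite[Theorem~14.3]{B82}. The closest precursor of Theorem~B is due to Aschenbrenner and van den Dries \cite[Lemma~2.3, Corollary~2.4]{AHF}, who combine this idea with Whitney's theorem to make one differentially transcendental germ analytic. Our Lemma~\ref{lem:trans} is essentially their lemma. What we add is the differentially algebraic step (Proposition~\ref{prop:hensel} and Lemma~\ref{lem:alg}) and the application to Theorem~A. The embedding theorems for analytic Hardy fields in \cite{AHF,Short} rely on the deep results above, and are not approximation statements.

Integration from infinity combined with a contraction is classical, and occurs in far more delicate form in \cite{TMHF}. The algebraic pattern of Section~\ref{sec:lifts} is that of lifting the residue field of a henselian ring; for the differential version see \cite[7.1.3]{ADH}. The facts in Section~\ref{sec:prelim} and Proposition~\ref{prop:dalg} are known, and are proved here for completeness.

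Our method needs boundedness. We do not reprove the description of $\Dx(H)$ for unbounded $H$ in \cite[Corollary~6.6]{RDC}, nor the criterion for differential closedness in \cite[Theorem~B]{RDC}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects standard facts. In Section~\ref{sec:hensel} we attach a local ring of germs to a bounded Hardy field and prove a Hensel lemma for differential equations over it. Theorem~B is proved in Section~\ref{sec:lifts} and Theorem~A in Section~\ref{sec:hulls}.

\subsection*{Notations and conventions}
Throughout, $n\in\N=\{0,1,2,\dots\}$ and $r\in\{\infty,\omega\}$. The group of units of a ring $R$ is $R^\times$, and $f^\dagger:=f'/f$. For a differential field $K$ and an element $y$ of a differential ring extension, $K\{y\}:=K[y,y',\dots]$. If $y$ lies in a differential field extension, then $K\langle y\rangle:=K(y,y',\dots)$. The ring of differential polynomials over $K$ is $K\{Y\}$. For a polynomial $Q$ in $Y,Y',\dots,Y^{(n)}$ we write $Q(y)$ for $Q(y,y',\dots,y^{(n)})$. We shorten ``differentially'' to ``d-''.

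\section{Preliminaries}\label{sec:prelim}

\subsection*{Germs}
We write $\Cc^n$, $\Cc^\infty$, $\Cc^\omega$ for the rings of germs at $+\infty$ of real-valued functions of the indicated class on some half-line. Put $\Cc:=\Cc^0$ and $\Cc^{<\infty}:=\bigcap_n\Cc^n$. A Hardy field is thus a differential subfield of $\Cc^{<\infty}$. Germs and their representatives are denoted alike. An inequality $f\le g$ between germs means that $f(t)\le g(t)$ for all large $t$, and $f$ is \emph{positive} if $f(t)>0$ for all large $t$. The units of $\Cc$ are the germs $f$ such that $f$ or $-f$ is positive, so every subfield of $\Cc$ is an ordered field.

\emph{From now on $\G$ is one of the differential rings $\Cc^{<\infty}$, $\Cc^\infty$, $\Cc^\omega$.} Note that $\G\cap\Cc^\times=\G^\times$. By Zorn's Lemma, each Hardy field inside $\G$ is contained in one that is maximal among the Hardy fields inside $\G$.

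\subsection*{Bounded Hardy fields}
A set $X\subseteq\Cc$ is \emph{bounded} if some $\phi\in\Cc$ satisfies $f\le\phi$ for all $f\in X$. As du Bois-Reymond observed, a countable union of bounded sets is bounded: if the bounds are represented by continuous functions $\phi_n\colon\R\to\R$, then the locally finite sum $\sum_n\max(t-n,0)\,|\phi_n(t)|$ bounds the union.

In particular, countable Hardy fields are bounded. So the next lemma (cf.~\cite[Lemma~2.1]{AHF}) is not needed for the case $H=\Q$ of Theorem~A.

\begin{lemma}\label{lem:bounded}
If $H$ is a bounded Hardy field, then so is every Hardy field of the form $H\langle a_1,\dots,a_k\rangle$.
\end{lemma}

\begin{proof}
Such a field is the union of a countable chain of simple field extensions starting at $H$. So it suffices to show that if $K\subseteq K(y)$ are subfields of $\Cc$ and $K$ is bounded, then $K(y)$ is bounded. This is clear if $K$ is cofinal in $K(y)$. Otherwise take $g\in K(y)$ with $g>K$. Every nonzero polynomial $p$ over $K$ satisfies $g^{-1}\le|p(g)|\le g^{1+\deg p}$. Hence $g$ is transcendental over $K$, and its powers are cofinal in $K(g)$. Then $K(y)$ is algebraic over $K(g)$. A zero of a monic polynomial is at most the sum of the absolute values of its coefficients, so the countably many powers of $g$ are also cofinal in $K(y)$.
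\end{proof}

\subsection*{Whitney approximation}
For $y\in\Cc^\infty$ the following is the one-variable case of Whitney's theorem \cite[Lemma~6]{Whitney}. In the form below it is \cite[Corollary~1.8]{AHF}.

\begin{lemma}\label{lem:whitney}
Let $y\in\Cc^{<\infty}$, and let $\varepsilon\in\Cc$ be positive. Then there is a $z\in\Cc^\omega$ such that $|z^{(n)}-y^{(n)}|\le\varepsilon$ for all $n$.
\end{lemma}

\begin{proof}
By Whitney's theorem it is enough to find such a $z$ in $\Cc^\infty$. Take a smooth partition of unity $(\chi_j)_{j\in\Z}$ on $\R$ with $\operatorname{supp}\chi_j\subseteq(j,j+2)$. For large $j$, say $j\ge j_0$, the function $\chi_jy$ is of class $\Cc^{n_j}$, where $n_j\to\infty$. Mollifying it gives a smooth function $z_j$ with support in $(j,j+2)$ such that $|(z_j-\chi_jy)^{(n)}|\le\varepsilon/2$ on $(j,j+2)$ for $n\le n_j$. No point lies in more than two of these intervals, so $z:=\sum_{j\ge j_0}z_j$ works.
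\end{proof}

\subsection*{Differentially algebraic germs}
Let $y$ lie in a Hardy field extension of a Hardy field $K$ and be d-algebraic over $K$. Take $n$ minimal such that $y,\dots,y^{(n)}$ are algebraically dependent over $K$. By Gauss's Lemma, the ideal
$$\big\{Q\in K[Y,\dots,Y^{(n)}]:\ Q(y)=0\big\}$$
is generated by a single polynomial $P$, in which $Y^{(n)}$ occurs. The derivative of $P$ in $K\{Y\}$ has the form
\begin{equation}\label{eq:PST}
P'\ =\ S\,Y^{(n+1)}+T,\qquad S:=\partial P/\partial Y^{(n)},\quad T\in K[Y,\dots,Y^{(n)}].
\end{equation}
As $S$ is nonzero and of lower degree in $Y^{(n)}$ than $P$, we have $S(y)\ne0$. Therefore
\begin{equation}\label{eq:y}
y^{(n+1)}\ =\ -T(y)/S(y),\qquad K\langle y\rangle\ =\ K(y,\dots,y^{(n)}).
\end{equation}
Solutions of such equations are as regular as the coefficients:

\begin{lemma}\label{lem:regular}
Let $S,T\in\G[Y,\dots,Y^{(n)}]$ and $z\in\Cc^{n+1}$ be such that $S(z)\in\Cc^\times$ and $z^{(n+1)}=-T(z)/S(z)$. Then $z\in\G$.
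\end{lemma}

\begin{proof}
Consider a half-line on which the equation holds and $S(z)$ has no zero. If $z$ and the coefficients are of class $\Cc^m$ there, $m\ge n+1$, then the equation shows that $z$ is of class $\Cc^{m+1}$ there. Induction on $m$ settles the cases $\G=\Cc^{<\infty}$ and $\G=\Cc^\infty$. The case $\G=\Cc^\omega$ is Cauchy's theorem that the solutions of an ordinary differential equation with analytic right-hand side are analytic \cite[Chapter~X]{Dieudonne}.
\end{proof}

\noindent
Together with \eqref{eq:y} this gives (cf.~\cite[Corollary~7.8]{TMHF}):

\begin{cor}\label{cor:regular}
If $K\subseteq\G$ is a Hardy field and $y$ in a Hardy field extension of $K$ is d-algebraic over $K$, then $K\langle y\rangle\subseteq\G$.
\end{cor}

\section{A Hensel Lemma for Negligible Germs}\label{sec:hensel}

\noindent
\emph{In this section and the next, $F$ is a bounded Hardy field and $\varepsilon\in\Cc$ is positive.} We first choose a germ that is very small, and decays very fast, compared to $F$.

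\begin{lemma}\label{lem:rho}
There is a positive $\rho\in\Cc^1$ with $h\rho\le\varepsilon$ and $\rho^\dagger\le-h$ for all $h\in F$.
\end{lemma}

\begin{proof}
Let $\phi$ bound $F$. Take a continuous nondecreasing function $\mu>0$ on a half-line $[a,+\infty)$ with $\mu\ge\max(\phi,\phi/\varepsilon)$, and set $\rho(t):=\exp\big({-\int_a^{t+1}\mu}\big)$. Then for $t\ge a$,
\[\rho^\dagger(t)=-\mu(t+1)\le-\phi(t),\qquad \rho(t)\le e^{-\mu(t)}\le 1/\mu(t)\le\varepsilon(t)/\phi(t).\qedhere\]
\end{proof}

\noindent
Fix such a $\rho$. For positive $h\in F$ and any $L\in F$ we have $\rho^\dagger\le-(h^\dagger+L)$, that is,
\begin{equation}\label{eq:decay}
(h\rho)'\ \le\ -L\,h\rho.
\end{equation}
Taking $L=1$ shows that $h\rho$ tends to $0$. Now put
$$\nn\ :=\ \{u\in\Cc:\ |u|\le h\rho\text{ for some }h\in F\},\qquad \Oo\ :=\ F+\nn.$$
We call the elements of $\nn$ \emph{negligible}, and write $f\equiv g$ for $f-g\in\nn$.

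\begin{lemma}\label{lem:local}
$\Oo$ is a subring of $\Cc$ and $\nn$ is an ideal of $\Oo$. Moreover:
\begin{enumerate}
\item[\textup{(i)}] each $u\in\nn$ tends to $0$ and satisfies $|u|\le\varepsilon$;
\item[\textup{(ii)}] for each $g\in\Oo$ there is an $h\in F$ with $|g|\le h$;
\item[\textup{(iii)}] if $g\equiv f$ with $f\in F^\times$, then $g\in\Oo^\times$ and $1/g\equiv1/f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have already seen (i), and (ii) follows from it. Since $\nn$ is an $F$-linear subspace of $\Cc$, (ii) gives $\Oo\nn\subseteq\nn$, whence the first assertion. In (iii), the negligible germ $(g-f)/f$ tends to $0$. So $|g|\ge|f|/2$ and $|1/g-1/f|\le2|g-f|/f^2$.
\end{proof}

\noindent
Thus $\Oo$ is a local ring with residue field $F$. The next result says that a differential equation over $\Oo$ which has the solution $0$ modulo $\nn$, and is nonsingular there, has a negligible solution.

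\begin{prop}\label{prop:hensel}
Let $A,B\in\Oo[Y,\dots,Y^{(n)}]$ with $A(0)\in\nn$ and $B(0)\in\Oo^\times$. Then there is a $w\in\Cc^{n+1}$ such that
$$w,w',\dots,w^{(n)}\in\nn,\qquad B(w)\,w^{(n+1)}\ =\ A(w).$$
\end{prop}

\begin{proof}
Divide $A$ and $B$ by $B(0)$ to arrange $B(0)=1$. Take a positive $h\in F$ with $|A(0)|\le\eta:=h\rho$. After choosing representatives of the coefficients, we view $A$ and $B$ as functions of $(t,v)$, where $v=(v_0,\dots,v_n)\in\R^{n+1}$ and $|v|:=\max_i|v_i|$. Written as a first-order system, the equation becomes
$$v'\ =\ \Phi(t,v),\qquad \Phi(t,v)\ :=\ \big(v_1,\dots,v_n,\ A(t,v)/B(t,v)\big).$$

By Lemma~\ref{lem:local}(ii) there is an $L_0\ge1$ in $F$ such that for all large $t$, the polynomials $A(t,\cdot)$ and $B(t,\cdot)$ are bounded by $L_0(t)$ in absolute value on the cube $|v|\le1$, and have Lipschitz constant at most $L_0(t)$ there. Since $L_0\eta$ tends to $0$, for large $t$ we have $\eta(t)\le1$, and $B(t,v)\ge1/2$ whenever $|v|\le\eta(t)$. Put $L:=8L_0^2\in F$. Then there is an $a\in\R$ such that for $t\ge a$ and $|v|,|\tilde v|\le\eta(t)$,
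$$|\Phi(t,v)-\Phi(t,\tilde v)|\ \le\ L(t)\,|v-\tilde v|,\qquad |\Phi(t,v)|\ \le\ 2L(t)\eta(t);$$
the second inequality follows from the first and $|\Phi(t,0)|\le\eta(t)$. By \eqref{eq:decay} we may increase $a$ so that also $2L\eta\le-\eta'$ on $[a,+\infty)$, and hence
$$\int_t^\infty L\eta\ \le\ \tfrac12\,\eta(t)\qquad(t\ge a).$$

The continuous maps $v\colon[a,+\infty)\to\R^{n+1}$ with $|v|\le\eta$ form a complete metric space $X$, with distance $\sup|v-\tilde v|/\eta$. By the last two displays,
$$(\Xi v)(t)\ :=\ -\int_t^\infty\Phi\big(s,v(s)\big)\,ds$$
defines a map $\Xi\colon X\to X$ with Lipschitz constant at most $1/2$. Its fixed point $v$ satisfies $v'=\Phi(t,v)$ and $|v|\le h\rho$, so $w:=v_0$ is as required.
\end{proof}

\section{Lifting a Bounded Hardy Field}\label{sec:lifts}

\noindent
Let $K$ be a differential subfield of $F$. A \emph{lift} of $K$ is a morphism $\sigma\colon K\to\G$ of differential rings such that $\sigma(a)\equiv a$ for all $a\in K$. Since $K$ is a field, $\sigma$ is injective and $\sigma(K)$ \emph{is automatically a Hardy field}.

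\emph{In the next two lemmas $\sigma$ is a lift of $K$ and $y\in F$.} Applying $\sigma$ to the coefficients of $Q\in K\{Y\}$ gives a differential polynomial $Q^\sigma$. Because $\nn$ is an ideal of $\Oo$, for $Q\in K[Y,\dots,Y^{(n)}]$ and $z\in\Cc^n$ we have
\begin{equation}\label{eq:cong}
z^{(i)}\equiv y^{(i)}\text{ for }i=0,\dots,n\quad\Longrightarrow\quad Q^\sigma(z)\equiv Q(y).
\end{equation}
We also note the following consequence of Lemma~\ref{lem:local}(iii):
\begin{itemize}
\item[$(*)$] If $R$ is a subring of $F$ and $\tau\colon R\to\G$ is a ring morphism with $\tau(a)\equiv a$ for all $a\in R$, then $\tau$ extends to a ring morphism with the same property on the fraction field of $R$.
\end{itemize}

\begin{lemma}\label{lem:trans}
Suppose $y$ is d-transcendental over $K$, and $z\in\G$ satisfies $z^{(n)}\equiv y^{(n)}$ for all $n$. Then $\sigma$ extends to a lift of $K\langle y\rangle$ sending $y$ to $z$.
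\end{lemma}

\begin{proof}
The map $Q(y)\mapsto Q^\sigma(z)\colon K\{y\}\to\G$ is a well-defined morphism of differential rings. By \eqref{eq:cong} and $(*)$ it extends to $K\langle y\rangle$, and by the quotient rule this extension commutes with the derivation.
\end{proof}

\begin{lemma}\label{lem:alg}
If $y$ is d-algebraic over $K$, then $\sigma$ extends to a lift of $K\langle y\rangle$.
\end{lemma}

\begin{proof}
Take $n$, $P$, $S$, $T$ as in \eqref{eq:PST}. We look for a zero of $P^\sigma$ near $y$, and begin by solving the differentiated equation. The polynomials
$$B\ :=\ S^\sigma(y+Y),\qquad A\ :=\ -y^{(n+1)}B-T^\sigma(y+Y)$$
have their coefficients in $\Oo$. By \eqref{eq:cong} and \eqref{eq:y} we have $B(0)\equiv S(y)\ne0$ and $A(0)\equiv0$. Let $w$ be given by Proposition~\ref{prop:hensel}, and put $z:=y+w\in\Cc^{n+1}$. Then $z^{(i)}\equiv y^{(i)}$ for $i=0,\dots,n$, and
\begin{equation}\label{eq:z}
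S^\sigma(z)\,z^{(n+1)}+T^\sigma(z)\ =\ 0.
\end{equation}
Here $S^\sigma(z)\equiv S(y)\neq0$, so $S^\sigma(z)$ is a unit, and $z\in\G$ by Lemma~\ref{lem:regular}.

Since $\sigma$ commutes with the derivation, the left-hand side of \eqref{eq:z} is the derivative of $P^\sigma(z)$. So $P^\sigma(z)$ is a real constant. It is also negligible, because $P^\sigma(z)\equiv P(y)=0$. Hence $P^\sigma(z)=0$.

As $P$ generates the ideal of relations among $y,\dots,y^{(n)}$ over $K$, we obtain a well-defined ring morphism
$$\tau\colon K[y,\dots,y^{(n)}]\to\G,\qquad Q(y)\mapsto Q^\sigma(z)\qquad\big(Q\in K[Y,\dots,Y^{(n)}]\big).$$
By \eqref{eq:cong} and $(*)$ it extends to the fraction field $K\langle y\rangle$, with $\tau(a)\equiv a$ throughout. The elements $a\in K\langle y\rangle$ with $\tau(a')=\tau(a)'$ form a subfield, which contains $K$ and the $y^{(i)}$ with $i<n$. It also contains $y^{(n)}$, since by \eqref{eq:y} and \eqref{eq:z},
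$$\tau(y^{(n+1)})\ =\ -T^\sigma(z)/S^\sigma(z)\ =\ z^{(n+1)}.$$
So this subfield is all of $K\langle y\rangle$, and $\tau$ is a lift.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Take $\G=\Cc^r$. The inclusion $H\to\Cc^r$ is a lift, and by Zorn's Lemma it extends to a lift $\sigma\colon K\to\Cc^r$ that cannot be extended further. Let $y\in F$. If $y$ is d-algebraic over $K$, then $y\in K$ by Lemma~\ref{lem:alg}. If $y$ were d-transcendental over $K$, then Lemma~\ref{lem:whitney} with $\rho$ in place of $\varepsilon$ would give $z\in\Cc^\omega$ with $z^{(n)}\equiv y^{(n)}$ for all $n$, and Lemma~\ref{lem:trans} would extend $\sigma$. Thus $K=F$. Finally, $|\sigma(a)-a|\le\varepsilon$ for all $a\in F$ by Lemma~\ref{lem:local}(i).
\end{proof}

\section{Intersections of Maximal Hardy Fields}\label{sec:hulls}

\noindent
\emph{In this section $H$ is a bounded Hardy field.} We first note that sign changes are the only obstruction to generating a Hardy field.

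\begin{lemma}\label{lem:sign}
Let $R$ be a differential subring of $\Cc^{<\infty}$ such that each $g\in R$ satisfies $g\ge0$ or $g\le0$. Then $R$ is contained in a Hardy field.
\end{lemma}

\begin{proof}
Let $g\in R$. The hypothesis applied to $g'$ shows that $g$ is eventually monotone. So if $g$ has arbitrarily large zeros, then $g=0$ as a germ. Thus the nonzero elements of $R$ are units of $\Cc^{<\infty}$, and the fractions of elements of $R$ form a Hardy field.
\end{proof}

\noindent
Here is the inclusion that was missing in \cite{B82}:

\begin{prop}\label{prop:main}
If $H\subseteq\Cc^r$, then $\Ex^r(H)\subseteq\Ex(H)$.
\end{prop}

\begin{proof}
Let $f\in\Ex^r(H)$, and let $M\supseteq H$ be a maximal Hardy field. It suffices to show that $M\{f\}$ satisfies the hypothesis of Lemma~\ref{lem:sign}, since then $f\in M$ by maximality. Suppose it does not. Then we have
$$g\ =\ a_1f_1+\cdots+a_kf_k,\qquad a_1,\dots,a_k\in M,\quad f_1,\dots,f_k\in\Q\{f\},$$
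and a strictly increasing sequence $t_n\to+\infty$ with $(-1)^ng(t_n)>0$ for all $n$. Choose a positive piecewise linear function $\varepsilon$ such that
$$\varepsilon(t_n)\,\big(|f_1(t_n)|+\cdots+|f_k(t_n)|\big)\ <\ |g(t_n)|\qquad\text{for all $n$.}$$
The Hardy field $F:=H\langle a_1,\dots,a_k\rangle$ is bounded by Lemma~\ref{lem:bounded}. Let $\sigma$ be given by Theorem~B for $H$, $F$, $\varepsilon$, and set
$$\tilde g\ :=\ \sigma(a_1)f_1+\cdots+\sigma(a_k)f_k.$$
Then $|\tilde g-g|\le\varepsilon\,(|f_1|+\cdots+|f_k|)$, so $(-1)^n\tilde g(t_n)>0$ for all large $n$. On the other hand, $\sigma(F)$ is contained in a $\Cc^r$-maximal Hardy field. That field contains $H$, hence $f$, hence $\tilde g$. So $\tilde g$ has eventually constant sign, a contradiction.
\end{proof}

\noindent
For the remaining inclusions we use Boshernitzan's argument; see \cite[Theorem~14.3]{B82} and, for bounded $H$, \cite[Theorem~5.20]{Omega}.

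\begin{prop}\label{prop:dalg}
Every $f\in\Ex(H)$ is d-algebraic over $H$.
\end{prop}

\begin{proof}
Suppose $f\in\Ex(H)$ is d-transcendental over $H$. The Hardy field $F:=H\langle f\rangle$ is bounded by Lemma~\ref{lem:bounded}, so Sections~\ref{sec:hensel} and~\ref{sec:lifts} apply to it, with $\varepsilon=1$ and $\G=\Cc^{<\infty}$. Take a smooth function $\chi\ne0$ with support in $(0,1)$, and put $u(t):=\sum_jc_j\chi(t-j)$. Here $j$ runs over the large integers, and $c_j>0$ is so small that $|u^{(n)}|\le\rho$ on $[j,j+1]$ for $n\le j$. Then $u^{(n)}\in\nn$ for all $n$.

Lemma~\ref{lem:trans}, applied to the inclusion of $H$ in $\G$, shows that $f+u$ lies in a Hardy field extension of $H$, and hence in a maximal one. The latter also contains $f$, and thus $u$. But $u$ is a nonzero germ that vanishes at all large integers, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~A]
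Assume $H\subseteq\Cc^r$. We have $\Ex^r(H)\subseteq\Ex(H)$ by Proposition~\ref{prop:main}, and $\Dx(H)\subseteq\Ex(H)$ because maximal Hardy fields are d-maximal.

Conversely, let $f\in\Ex(H)$, and let $M\supseteq H$ be any Hardy field. A maximal Hardy field containing $M$ also contains $f$, so $M\langle f\rangle$ is a Hardy field. It is d-algebraic over $M$ by Proposition~\ref{prop:dalg}. Hence $f\in M$ if $M$ is d-maximal. If $M$ is $\Cc^r$-maximal, then $M\langle f\rangle\subseteq\Cc^r$ by Corollary~\ref{cor:regular}, and again $f\in M$. Thus $\Ex(H)\subseteq\Dx(H)$ and $\Ex(H)\subseteq\Ex^r(H)$.

For the last assertion, take the bounded analytic Hardy field $H=\Q$, with $r=\infty$ and with $r=\omega$.
\end{proof}

\end{document}
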